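\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Th}{Theorem}
\renewcommand{\theTh}{\Alph{Th}}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{defn}[thm]{Definition}

\def\F{\mathbb{F}}
\def\rk{\operatorname{rk}\nolimits}
\def\srk{\operatorname{srk}\nolimits}

\title[Maximal elementary abelian subgroups of rank $n$]
{The $p$-rank of finite groups with a maximal elementary abelian
subgroup of rank $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Glauberman and Mazza asked whether, for $p$ odd, a finite $p$-group with
a maximal elementary abelian subgroup of rank $n$ has rank at most
$p^{n-1}$, and they proved this for $n=2$. In this paper we show, for
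every $n$, that the answer is yes for all primes above an explicit bound
depending only on $n$. For the remaining odd primes we prove the
inequality up to the factor $(p-1)/(p-2)$. We also show that if all
characteristic subgroups of a finite $p$-group can be generated by $k$
elements, then all subgroups can be generated by $2k$ elements.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The elementary abelian $p$-subgroups of a finite group $G$ control much
of its representation theory in characteristic $p$. Call such a subgroup
{\em maximal} if it lies in no larger one. By Quillen \cite{Q}, the
conjugacy classes of maximal ones index the irreducible components of the
cohomology variety of $G$, and their ranks are the dimensions of the
components. The largest rank is the $p$-rank $\rk_p(G)$. The other ranks
can be much smaller, and this paper is about how much smaller.

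The case of rank $2$ matters for endotrivial modules. Glauberman and
Mazza \cite{GM} proved that, for $p$ odd, a maximal elementary abelian
subgroup of rank $2$ forces $\rk_p(G)\le p$. For $p=2$ the bound $4$
follows from MacWilliams \cite{McW}. Carlson, Grodal, Mazza and Nakano
\cite{CGMN} use these bounds to reduce the computation of the torsion
free rank of the group of endotrivial modules, for groups of Lie type, to
groups of small rank. The corresponding problem in higher rank was raised
in \cite{GM}.

\begin{ques}[Glauberman--Mazza]\label{q:gm}
Let $p$ be odd, and suppose that a finite $p$-group has a maximal
elementary abelian subgroup of rank $n$. Is its rank at most $p^{n-1}$?
\end{ques}

No smaller bound is possible. Indeed, let $F$ be elementary abelian of
rank $n-1$. The regular wreath product $C_p\wr F$ has a base group of
rank $p^{n-1}$, while the centralizer of $F$ in it is $C_p\times F$.
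Our main theorem answers the question, for each $n$, at all but finitely
many primes.

\begin{Th}\label{thm:large}
Let $G$ be a finite group with a maximal elementary abelian $p$-subgroup
of rank $n$. If $p>9(n\log_2p)^4$, then $\rk_p(G)\le p^{n-1}$.
\end{Th}

We do not know whether the same inequality holds when $p$ is small
compared with $n$. The next theorem shows that it cannot fail by much.
Write $d(H)$ for the least number of generators of a group $H$. The
{\em sectional $p$-rank} $\srk_p(G)$ is the maximum of $d(H)$ over the
$p$-subgroups $H$ of $G$, so that $\rk_p(G)\le\srk_p(G)$.

\begin{Th}\label{thm:all}
Let $G$ be a finite group with a maximal elementary abelian $p$-subgroup
of rank $n$.
\begin{enumerate}
\item If $p$ is odd, then $\srk_p(G)\le\frac{p-1}{p-2}\,p^{n-1}$.
\item If $p=2$, then $\srk_2(G)\le 2^{n+3}$.
\end{enumerate}
\end{Th}

Our starting point is the argument of \cite[Lemma~2.2(a)]{CGMN}: a
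unipotent action on a large normal elementary abelian subgroup has many
fixed vectors, and these enlarge any small elementary abelian subgroup.
In the setting of Question~\ref{q:gm}, this bounds the rank of
{\em normal} elementary abelian subgroups by $p^{n-1}$. A theorem of
Thompson \cite[III.12.3]{Hu} then bounds the rank by about $p^{2n-2}/2$.
We show in Lemma~\ref{lem:fixed} that the count of fixed vectors applies,
without loss, to every normal subgroup of exponent $p$ and class less
than $p$. The main work is to produce large subgroups of this kind, and
the following two theorems do so.

\begin{Th}\label{thm:normal}
Let $\lambda\ge2$ be an integer and let $p>9\lambda^4$. Suppose that a
finite $p$-group $P$ has an elementary abelian subgroup of order $p^r$,
where $r\le2^\lambda$. Then $P$ has a normal subgroup of order $p^r$,
exponent $p$ and class at most $9\lambda^4$.
\end{Th}

\begin{Th}\label{thm:char}
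For any prime $p$, every finite $p$-group $P$ has a characteristic
subgroup $M$ with $\srk_p(P)\le 2\,d(M)$.
\end{Th}

To put Theorem~\ref{thm:normal} in context, Alperin and Glauberman
\cite{AG} obtain a normal {\em elementary abelian} subgroup of order
$p^r$ when $p>4r-7$; see \cite{G1,G2} for related results. That range
gives no information on Question~\ref{q:gm} for $n\geq 3$, where $r>p^2$.
In Theorem~\ref{thm:normal}, $r$ may be exponential in $p^{1/4}$.

As for Theorem~\ref{thm:char}, suppose that all normal subgroups of $P$
can be generated by $k$ elements. The theory of powerful $p$-groups
\cite{LM} gives $\srk_p(P)=O(k\log k)$, which is the best earlier bound
known to us. Theorem~\ref{thm:char} gives $2k$. To our knowledge, this
bound was first asked for by Halasi, Podoski, Pyber and Szab\'o
\cite{HPPS}.

\subsubsection*{Structure of the paper}
Section~\ref{sec:prelim} contains the count of fixed vectors and two
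replacement lemmas. Theorem~\ref{thm:normal} is proved in
Section~\ref{sec:large}. Section~\ref{sec:average}, which is independent
of Section~\ref{sec:large}, proves a stronger form of
Theorem~\ref{thm:char}. Section~\ref{sec:two} supplies a substitute for
the count of fixed vectors at the prime $2$. Theorems~\ref{thm:large}
and~\ref{thm:all} are deduced in Section~\ref{sec:final}.

\section{Preliminaries}\label{sec:prelim}

\begin{verse}
{\em All groups are finite, $p$ is a prime, and $P$ denotes a $p$-group.}
\end{verse}

For $p$-groups $Y\le X$ we write $\lg X=\log_p|X|$ and
$\lg(X:Y)=\log_p|X:Y|$. The terms of the lower and upper central series
are $\gamma_i(X)$ and $Z_i(X)$, and $X^e$ is the subgroup generated by
the $e$th powers. We write $[X,{}_mK]$ for $[X,K,\dots,K]$ with $m$
copies of $K$. The trivial group is allowed among groups of exponent $p$.

We use the following standard facts freely.
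\begin{itemize}
\item A product of normal subgroups of classes $c$ and $c'$ has class at
most $c+c'$ (Fitting). For normal subgroups $X$ and $K$ we have
$[X,\gamma_m(K)]\le[X,{}_mK]$.
\item If $X$ has class less than $p$, then $\{x\in X: x^p=1\}$ is a
subgroup $\Omega_1(X)$, of order $|X:X^p|$ \cite[III.10]{Hu}. In
particular, such a group has exponent $p$ if it is generated by elements
of order $p$.
\item A group of exponent $p$ and class less than $p$ is functorially a
Lie algebra over $\F_p$, by the Lazard correspondence
\cite[Chapter~10]{Kh}. Subgroups correspond to subalgebras, normal
subgroups to ideals, and commuting elements to commuting elements.
\end{itemize}

\begin{lemma}\label{lem:fixed}
Suppose that $P$ has a maximal elementary abelian subgroup $E$ of rank
$n$. If $B\trianglelefteq P$ has exponent $p$ and class $c<p$, then
$\lg B\le p^{n-1}$.
\end{lemma}

\begin{proof}
Assume that $B\ne1$, and regard $B$ as an $\F_pE$-module by the Lazard
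correspondence. Since $E$ is maximal, the space of fixed vectors is
$D=E\cap B$. Let $d\ge1$ be its dimension. Take a chief series
$1=B_0<B_1<\cdots$ of $P$ through $B$. Choose a basis $x_1,\dots,x_d$ of
$D$ with $x_i\in B_{j_i}\setminus B_{j_i-1}$ and $j_1<\dots<j_d$. Choose
$f_i\in B^*$ which vanishes on $B_{j_i-1}$ but not on $x_i$.

The $f_i$ restrict to a basis of $D^*$. So the annihilator in $B$ of the
submodule they generate has no nonzero fixed vector, and is therefore
zero. That is, the $f_i$ generate the module $B^*$.

The elements $x_1,\dots,x_i$ act trivially on $B/B_{j_i-1}$, so they fix
$f_i$. Any product of $c$ operators of the form $x_a-1$ annihilates $B$.
Hence the $\F_pD$-module generated by $f_i$ is spanned by the images of
$f_i$ under monomials of degree less than $c$ in
$x_{i+1}-1,\dots,x_d-1$. It follows that
\[
\lg B\le p^{n-d}\sum_{i=1}^d\binom{d-i+c-1}{c-1}
=p^{n-d}\binom{d-1+c}{c}\le p^{n-d}(c+1)^{d-1}\le p^{n-1}.\qedhere
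\]
\end{proof}

The next lemma goes back to Thompson \cite{Th} and Laffey \cite{La}; see
\cite{GK} for a general treatment. We include the proof because we need
the resulting subgroup to be normal.

\begin{lemma}\label{lem:laffey}
Let $w(Y)$ have one of the following meanings:
\begin{itemize}
\item[(a)] $\gamma_m(Y)$, where $m\ge2$;
\item[(b)] $Y^p\gamma_m(Y)$, where $2\le m\le p-1$;
\item[(c)] $Y^4\gamma_2(Y)$, where $p=2$.
\end{itemize}
Then every $X\trianglelefteq P$ contains a subgroup $Y\trianglelefteq P$
with $w(Y)\le Z(Y)$ and $|Y:w(Y)|\ge|X:w(X)|$. In particular
$|X:Y|\le|w(X)|$.
\end{lemma}

\begin{proof}
Choose $Y\le X$, normal in $P$, minimal subject to
$|Y:w(Y)|\ge|X:w(X)|$. Suppose that $[w(Y),Y]\ne1$, and let
$L\trianglelefteq P$ have index $p$ in this subgroup. Commutation induces
a nontrivial bimultiplicative pairing
\[
w(Y)\times Y\longrightarrow[w(Y),Y]/L\cong C_p.
\]
Its kernels $W\le w(Y)$ and $K\le Y$ are normal in $P$, and
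$|w(Y):W|=|Y:K|>1$. We claim that $w(K)\le W$. This gives
$|K:w(K)|\ge|Y:w(Y)|$, contrary to the choice of $Y$.

We compute modulo $L$, so that $w(Y)\le Z_2(Y)$. First,
$[Y,\gamma_m(K)]\le[Y,{}_mK]\le[\gamma_m(Y),K]=1$, where $m=2$ in case
(c). This proves the claim in case (a), and leaves only the powers in the
other two cases.

In case (b) we have $\gamma_{p+1}(Y)=1$. For $x\in Y$ and
$g\in\gamma_{i-1}(Y)$, with $i\ge2$, the Hall--Petrescu formula gives
\begin{equation}\label{eq:hp}
[x^p,g]\equiv[x,g]^p \pmod{\gamma_{i+1}(Y)^p}.
\end{equation}
If $i\ge3$ the left side is trivial, since $Z_2(Y)$ centralizes
$\gamma_2(Y)$. By descending induction, $\gamma_i(Y)$ has exponent $p$
for $i\ge3$. Now \eqref{eq:hp} with $i=2$ gives
$[k^p,y]=[k,y]^p=[k,y^p]=1$ for $k\in K$ and $y\in Y$.

In case (c), $Y$ has class at most $3$ and $|\gamma_3(Y)|\le2$. Hence
$[k^4,y]=[k,y]^4[k,y,k]^6=[k,y]^4$, and likewise $[k,y]^4=[k,y^4]=1$.
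\end{proof}

Taking $\Omega_1(Y)$ in case (b), we obtain the following.

\begin{cor}\label{cor:laffey}
Let $X\trianglelefteq P$ and $2\le m\le p-1$. Then $P$ has a normal
subgroup of exponent $p$, class at most $m$, and order at least
$|X:X^p\gamma_m(X)|$.
\end{cor}

The last lemma of this section is essentially due to Glauberman
\cite{G1}. The proof uses the limit construction of \cite{AG}.

\begin{lemma}\label{lem:replace}
Let $p\ge5$. If $P$ has an elementary abelian subgroup of order $p^r$,
then it has one which is normal in its normal closure.
\end{lemma}

\begin{proof}
Fix a chief series $(P_i)$ of $P$. Among the elementary abelian subgroups
of order $p^r$, choose $A$ with $\sum_i\lg(A\cap P_i)$ maximal. Its
conjugates have the same property. Suppose that there are conjugates
$A_1,A_2$ of $A$ and an element $x\in A_2$ not normalizing $A_1$, and
choose them with $S=\langle A_1,A_2\rangle$ minimal. The normal closure
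$N_i$ of $A_i$ in $S$ is a proper subgroup of $S$. By minimality, every
$S$-conjugate of $A_i$ is normal in $N_i$.

Let $L\le N_1$ be generated by the conjugates of $A_1$ under
$\langle x\rangle$. Then $x$ acts trivially on the factors of the series
$L\trianglerighteq L\cap N_2\trianglerighteq L\cap A_2\trianglerighteq1$.
So $(x-1)^3=0$ on $L/\Phi(L)$, and $L=A_1A_1^xA_1^{x^2}$. Hence $L$ has
class at most $3$ and exponent $p$. Regard it as a Lie algebra. The same
series shows that $(x-1)^3=0$ on $L$.

For an indeterminate $\tau$, put
$x_\tau=1+\tau(x-1)+\binom\tau2(x-1)^2$. Let
$\mathbf A\subseteq L[\tau]$ be the $\F_p[\tau]$-span of $x_\tau(A_1)$.
For $a,b\in A_1$, the polynomial $[x_\tau a,x_\tau b]$ has degree at most
$4$ and vanishes on $\F_p$, so $\mathbf A$ is abelian. In a basis of $L$
adapted to the subspaces $L\cap P_i$, the operator $x_\tau$ is
unitriangular. Therefore $\mathbf A$ has a basis in reduced echelon form,
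with the same pivots as $A_1$.

The leading coefficients in $\tau$ of the elements of a submodule of
$L[\tau]$ of rank $s$ form, together with $0$, a subspace of $L$ of
dimension $s$. So those of $\mathbf A$ form an abelian subalgebra $A^*$
of dimension $r$, with $\lg(A^*\cap P_i)\ge\lg(A_1\cap P_i)$ for all $i$.
By the choice of $A$ these are equalities, so $A^*$ also has the same
pivots as $A_1$. If a vector of the echelon basis of $\mathbf A$ were not
constant, its leading coefficient would be a nonzero vector of $A^*$
vanishing at every pivot, which is impossible. Setting $\tau=0$ and
$\tau=1$ now gives $A_1=A_1^x$, a contradiction.
\end{proof}

\section{When $p$ is large: Normal subgroups of exponent $p$}
\label{sec:large}

This section is devoted to the proof of Theorem~\ref{thm:normal}.
Throughout, $A$ is an elementary abelian subgroup of $P$ which is normal
in its normal closure $Q$. The symbols $A_1,A_2,\dots$ denote
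$P$-conjugates of $A$. They are abelian normal subgroups of $Q$.

The plan is to shrink $Q$ to a normal subgroup of small class while
discarding only a small part of $A$. The discarded part is then replaced
by a second normal subgroup of small class. We begin with two lemmas. The
construction in the first is similar to one of Khukhro and Makarenko
\cite{KM}, and the second is a slope argument in the manner of Harder and
Narasimhan.

\begin{lemma}\label{lem:series}
Let $B\trianglelefteq P$ with $B\le Q$, and let $t\ge0$ and $C\ge1$ be
integers. Given $A_1,\dots,A_t$, there is a subgroup $F\le B$, normal in
$Q$, such that
\[
[F,{}_C\,A_1\cdots A_t]=1\qquad\text{and}\qquad
\lg(B:F)\le\frac tC\,\lg(B:B\cap A).
\]
\end{lemma}

\begin{proof}
By induction on $t$ we construct normal subgroups
$1=F_0\le F_1\le\cdots$ of $Q$, eventually equal to $B$, such that
\[
[F_u,A_i]\le F_{u-1}\quad(u\ge1,\ i\le t),\qquad
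\sum_{u\ge1}\lg(B:F_u)=t\,\lg(B:B\cap A).
\]
Then $F=F_C$ has the required properties. For $t=0$ take $F_u=B$ for all
$u\ge1$.

Given such a series for $A_1,\dots,A_{t-1}$, put $\widetilde F_0=1$ and
$\widetilde F_u=F_{u-1}(F_u\cap A_t)$. For $i<t$ we have
$[\widetilde F_u,A_i]\le\widetilde F_{u-1}$, because $A_t$ is normal in
$Q$. Since $A_t$ is abelian, we also have
$[\widetilde F_u,A_t]\le F_{u-1}\cap A_t\le\widetilde F_{u-1}$. Finally,
$\lg(F_u:\widetilde F_u)=\lg(F_uA_t:F_{u-1}A_t)$. These numbers add up to
$\lg(B:B\cap A_t)$, which equals $\lg(B:B\cap A)$ because $B$ is normal
in $P$.
\end{proof}

\begin{lemma}\label{lem:cut}
Let $K\le H\le Q$ be normal in $P$. Put $D=\lg(H:K)$, and let $\theta>0$.
There is a subgroup $\widetilde H\trianglelefteq P$ with
$K\le\widetilde H\le H$ such that:
\begin{itemize}
\item[(a)] $\lg(A\cap H:A\cap\widetilde H)\le\theta D$;
\item[(b)] if $\theta>1$, then $\widetilde H=K$;
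\item[(c)] if $u\ge0$ is an integer with $De^{-\theta u}<1$, then
$\widetilde H\le KA_1\cdots A_u$ for suitable $A_1,\dots,A_u$.
\end{itemize}
\end{lemma}

\begin{proof}
For $L\trianglelefteq Q$ with $K\le L\le H$, let $\deg L$ be the average
of $\lg(A^g\cap L)$ over $g\in P$. Then
\[
\deg(L_1L_2)+\deg(L_1\cap L_2)\ge\deg L_1+\deg L_2,
\]
and the same relation holds for $\lg$ with equality. So the subgroups $L$
maximizing $\deg L-\theta\lg L$ are closed under products. Let
$\widetilde H$ be the largest of them. It is normal in $P$, so
$\deg\widetilde H=\lg(A\cap\widetilde H)$, and comparison with $H$ gives
(a).

Let $K\le L\le\widetilde H$ with $L\trianglelefteq Q$. Then
$\deg\widetilde H-\deg L\ge\theta\lg(\widetilde H:L)$. Hence for some
$g\in P$ the subgroup $L^+=L(A^g\cap\widetilde H)$ satisfies
$\lg(L^+:L)\ge\theta\lg(\widetilde H:L)$. With $L=K$ this proves (b).
Moreover $\lg(\widetilde H:L^+)\le e^{-\theta}\lg(\widetilde H:L)$, and
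$u$ iterations starting from $K$ prove (c).
\end{proof}

Now fix an integer $\lambda\ge2$ with $p>9\lambda^4$, and set
\[
C=4\lambda^3,\qquad h=\lambda(C+2)+2.
\]
Note that $2h-2=8\lambda^4+4\lambda+2\le9\lambda^4$. Let $\Delta$ be the
maximum of $\lg(B:B\cap A)$ over all subgroups $B\le Q$ which are normal
in $P$, have exponent $p$, and have class at most $h$.

\begin{defn}
A subgroup $H\le Q$, normal in $P$, has {\em type $(k,t)$} if there is a
subgroup $K\trianglelefteq P$ of class at most $k$ such that
$K\le H\le KA_1\cdots A_t$ for some $A_1,\dots,A_t$.
\end{defn}

\begin{prop}\label{prop:step}
Assume that $\Delta<2^\lambda$. Let $H$ have type $(k,t)$, where
$k\le(\lambda-1)(C+2)$ and $1\le t<2^\lambda$. Then $H$ contains a
subgroup $\widetilde H$ of type $(k+C+2,\lfloor t/2\rfloor)$ with
$\lg(A\cap H:A\cap\widetilde H)\le\Delta/\lambda$.
\end{prop}

\begin{proof}
Let $K$ and $A_1,\dots,A_t$ be as in the definition. Put
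$J=A_1\cdots A_t$ and $T=Z_{k+C}(H)$.

\smallskip\noindent{\sc Step 1:} We show that if $B\le H$ is normal in
$P$, of exponent $p$ and class at most $h$, then
\begin{equation}\label{eq:small}
\lg(BT:T)\le t\Delta/C.
\end{equation}
Take $F\le B$ as in Lemma~\ref{lem:series}. Then $[F,{}_CJ]=1$ and
$[F,{}_{k+1}K]\le\gamma_{k+1}(K)=1$. Any sequence of $k+C$ terms from
$\{J,K\}$ contains $J$ at least $C$ times or $K$ at least $k+1$ times. As
$F$, $J$ and $K$ are normal in $Q$, it follows that $[F,{}_{k+C}KJ]=1$.
Hence $F\le T$, which gives \eqref{eq:small}.

\smallskip\noindent{\sc Step 2:} We find $\widetilde K\trianglelefteq P$,
contained in $H$ and of class at most $k+C+2$, with
\begin{equation}\label{eq:index}
D:=\lg(H:\widetilde K)\le\lambda t\Delta/C=t\Delta/(4\lambda^2).
\end{equation}
The class of $H$ is at most $k+t$, so that of $H/T$ is at most
$2^\lambda$. Put $X_\lambda=H$. Suppose that $1\le i<\lambda$ and that
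$X=X_{i+1}$ has been chosen, normal in $P$, with $T\le X\le H$ and with
$X/T$ of class at most $2m$, where $m=2^i$. By Lemma~\ref{lem:laffey}(a),
applied in $P/T$, there is a subgroup $X_i\trianglelefteq P$ between $T$
and $X$ such that $X_i/T$ has class at most $m$ and
\[
\lg(X:X_i)\le\lg(\gamma_m(X)T:T).
\]

To estimate the right side, let $B=[\gamma_{m-1}(X),Q]$. This subgroup is
normal in $P$, and $\gamma_m(X)\le B\le\gamma_{m-1}(X)\le H$. Since $X$
has class at most $2m+k+C$, the class of $B$ is at most
\[
\frac{2m+k+C}{m-1}\le k+C+4\le h<p.
\]
Also, $B$ is the product of the subgroups
$[\gamma_{m-1}(X),A^g]\le A^g$ for $g\in P$. So it is generated by
elements of order $p$, and has exponent $p$. By \eqref{eq:small},
$\lg(X_{i+1}:X_i)\le t\Delta/C$. Thus $\widetilde K=X_1$ satisfies
\eqref{eq:index}. Its class is at most $k+C+2$, because $X_1/T$ has class
at most $2$.

\smallskip\noindent{\sc Step 3:} Apply Lemma~\ref{lem:cut} to
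$\widetilde K\le H$ with $\theta=4\lambda/t$. By \eqref{eq:index} we have
$\theta D\le\Delta/\lambda$, so it remains to check the type of
$\widetilde H$. If $t<4\lambda$, then $\widetilde H=\widetilde K$.
Otherwise $\theta\lfloor t/2\rfloor\ge2\lambda-\frac12$, while
$D<4^\lambda/(4\lambda^2)<e^{2\lambda-1/2}$. So Lemma~\ref{lem:cut}(c)
applies with $u=\lfloor t/2\rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
It is enough to find a normal subgroup of exponent $p$, class at most
$9\lambda^4$ and order at least $p^r$. By Lemma~\ref{lem:replace} we may
take $A$ as above with $\lg A=r$. If $\Delta\ge r$, a subgroup attaining
the maximum $\Delta$ will do. If $d(Q)\ge r$, we use
Corollary~\ref{cor:laffey} with $m=2$. So assume that $\Delta$ and $d(Q)$
are both less than $2^\lambda$.

Now $Q$ is generated by at most $d(Q)$ conjugates of $A$, so it has type
$(0,t)$ with $t<2^\lambda$. After at most $\lambda$ applications of
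Proposition~\ref{prop:step} we reach a subgroup $H$ of type $(h-2,0)$
with $\lg(A:A\cap H)\le\Delta$. The normal closure $N$ of $A\cap H$ in
$P$ lies in $H$, so it has class at most $h-2$.

Let $B$ attain the maximum $\Delta$. The normal subgroup $NB$ has class
at most $2h-2\le9\lambda^4<p$. It is generated by elements of order $p$,
so it has exponent $p$. Finally,
\[
\lg NB\ge\lg(A\cap H)+\lg(B:B\cap A)\ge(r-\Delta)+\Delta=r.\qedhere
\]
\end{proof}

\section{When $p$ is arbitrary: Characteristic subgroups}
\label{sec:average}

Here we prove the following result. Its case $c=2$ is
Theorem~\ref{thm:char}.

\begin{thm}\label{thm:average}
Let $2\le c\le p$. Then $P$ has a characteristic subgroup $M$ with
\[
\lg(M:M^p\gamma_c(M))\ge\frac{c-1}{c}\,\srk_p(P).
\]
\end{thm}

We replace subgroups by filtrations, which can be averaged. As in Kempf's
theory of instability \cite{Ke}, invariance comes from the uniqueness of
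the minimum of a strictly convex function.

A {\em filtration} $M$ of a $p$-group $Q$ is given by a function
$\nu\colon Q\setminus\{1\}\to[0,\infty)$ for which every set
$M_s=\{1\}\cup\{g:\nu(g)\ge s\}$, with $s\ge0$, is a normal subgroup of
$Q$. In particular $M_0=Q$. Put
\[
\mu(M)=\int_0^\infty\lg M_s\,ds,\qquad
\varepsilon(M)=\int_0^\infty2s\,\lg M_s\,ds.
\]
Both depend continuously on $\nu$. The {\em midpoint} of filtrations $M$
and $N$ is the filtration defined by
\[
(M*N)_s=\prod_{a,b\ge0,\ a+b=2s}(M_a\cap N_b).
\]

\begin{lemma}\label{lem:mid}
We have $\mu(M*N)=\frac12(\mu(M)+\mu(N))$ and
$\varepsilon(M*N)\le\frac12(\varepsilon(M)+\varepsilon(N))$. The
inequality is strict unless $M=N$.
\end{lemma}

\begin{proof}
Write $M_{a+}=\bigcup_{s>a}M_s$, and set
\[
g(a,b)=\lg\bigl(M_a\cap N_b:(M_{a+}\cap N_b)(M_a\cap N_{b+})\bigr).
\]
This function has finite support. By Birkhoff's theorem, two chains in a
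modular lattice generate a distributive lattice. Applied to the normal
subgroups of $Q$, this shows that $\lg$ of a product of subgroups
$M_a\cap N_b$ is the sum of $g$ over the union of the corresponding
quadrants $[a,\infty)\times[b,\infty)$. So $\lg M_s$, $\lg N_s$ and
$\lg(M*N)_s$ are the sums of $g(a,b)$ over $a\ge s$, over $b\ge s$ and
over $a+b\ge2s$, respectively. Integration gives the formula for $\mu$,
and also
\[
\tfrac12(\varepsilon(M)+\varepsilon(N))-\varepsilon(M*N)
=\tfrac14\sum_{a,b}(a-b)^2g(a,b).
\]
If this vanishes, then $\lg M_s=\lg(M_s\cap N_s)=\lg N_s$ for all $s$.
\end{proof}

\begin{defn}\label{def:system}
A {\em system} on $Q$ is a tuple $(M^{(1)},\dots,M^{(c)})$ of filtrations
such that, for all $a,b,s\ge0$:
\begin{itemize}
\item[(i)] $M^{(i)}_s=1$ for $s>i$;
\item[(ii)] $M^{(i)}_s\le M^{(i+1)}_s$ for $i<c$;
\item[(iii)] $[M^{(i)}_a,M^{(1)}_b]\le M^{(i+1)}_{a+b}$ for $i<c$;
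\item[(iv)] $g^p\in M^{(c)}_{cs}$ for all $g\in M^{(1)}_s$.
\end{itemize}
Its {\em value} is $c\,\mu(M^{(1)})-\mu(M^{(c)})$.
\end{defn}

Note that (iii) implies $\gamma_c(M^{(1)}_s)\le M^{(c)}_{cs}$.

\begin{prop}\label{prop:invariant}
If $Q$ has a system of value $v$, then it has a system of value $v$
consisting of characteristic subgroups.
\end{prop}

\begin{proof}
We first check that the termwise midpoint $L^{(i)}=M^{(i)}*N^{(i)}$ of
two systems is a system. Conditions (i) and (ii) are clear. Condition
(iii) holds because commutators of normal subgroups distribute over
products. By (iii), the image of $L^{(1)}_s$ in $Q/L^{(c)}_{cs}$ has
class less than $c\le p$. It is generated by the images of elements
$g\in M^{(1)}_a\cap N^{(1)}_b$ with $a+b=2s$, and these satisfy
$g^p\in M^{(c)}_{ca}\cap N^{(c)}_{cb}\le L^{(c)}_{cs}$. So this image has
exponent $p$, which is (iv).

In terms of the functions $\nu$, the systems of value $v$ form a nonempty
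closed and bounded subset of a Euclidean space. By Lemma~\ref{lem:mid},
this set is closed under midpoints, and the continuous function
$\sum_i\varepsilon(M^{(i)})$ attains its minimum on it at exactly one
point. That point is fixed by every automorphism of $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:average}]
Choose $H\le P$ with $d(H)=\srk_p(P)$. Define $M^{(i)}_s$ to be $H$ for
$s\le1$, to be $\Phi(H)$ for $1<s\le i$, and to be trivial for $s>i$.
This is a system on $H$, of value $v=(c-1)d(H)$.

Suppose that $Q\trianglelefteq Q_1\le P$ and that $Q$ has a system of
value $v$. By Proposition~\ref{prop:invariant} we may assume that its
terms are normal in $Q_1$. Replace each $M^{(i)}_0$ by $Q_1$, and keep
the other terms. The result is a system on $Q_1$, since the cases $a=0$
and $b=0$ of (iii) follow from normality and (ii). Its value is still
$v$.

As $H$ is subnormal in $P$, we obtain a system of value $v$ on $P$, and
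we may take it to consist of characteristic subgroups. Write
$M_s=M^{(1)}_s$. By (iii) and (iv) we have
$M_s^p\gamma_c(M_s)\le M^{(c)}_{cs}$. Therefore
\[
(c-1)d(H)=c\int_0^1\bigl(\lg M_s-\lg M^{(c)}_{cs}\bigr)\,ds
\le c\int_0^1\lg\bigl(M_s:M_s^p\gamma_c(M_s)\bigr)\,ds,
\]
and some $M_s$ has the required property.
\end{proof}

\section{When $p=2$: Normal subgroups of class two}\label{sec:two}

For $p=2$, Lemma~\ref{lem:fixed} covers only elementary abelian
subgroups. The following result takes its place.

\begin{prop}\label{prop:two}
Suppose that the $2$-group $P$ has a maximal elementary abelian subgroup
$E$ of rank $n$. If $K\trianglelefteq P$ has class at most $2$, then
$d(K)\le2^{n+1}$.
\end{prop}

\begin{proof}
Assume that $K\ne1$. Put $Z=Z(K)$ and $Y=\Omega_1(Z)$, and let
$K_0/Z=\Omega_1(K/Z)$. Commutators in $K_0$ have order at most $2$, so
$x\mapsto x^4$ is a homomorphism $K_0\to Z^2$. Let $B$ be its kernel.
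Then $B/Y$ is elementary abelian, and $|K_0:BZ|\le|Z^2:Z^4|\le|Y|$. Hence
$d(K/Z)\le\lg(B:Y)+\lg Y=\lg B$, and
\[
d(K)\le\lg B+\lg Y.
\]

Let $x\in E$, and write $C_{B/Y}(x)=B_1/Y$. Since $x^2=1$, we have
$\lg B_1\ge\frac12(\lg B+\lg Y)$. The map $b\mapsto[b,x]$ is a
homomorphism $B_1\to C_Y(x)$ with kernel $C_B(x)$. So
\[
\lg C_B(x)+\lg C_Y(x)\ge\tfrac12(\lg B+\lg Y).
\]
This argument uses only that $B$ and $Y$ are $E$-invariant, that $Y$ is
central in $B$, and that $Y$ and $B/Y$ are elementary abelian. It can
therefore be repeated. Write $E=D\times F$, where $D=E\cap B$ has rank
$d\ge1$. Running through a basis of $F$, we find that
\[
d(K)\le2^{n-d}(\lg L+z),\qquad\text{where } L=C_B(F)
\text{ and } z=\lg C_Y(F).
\]

Since $E$ is maximal, every involution of $C_L(D)=C_B(E)$ lies in $D$. In
particular $C_Y(F)\le D$. As $L/C_Y(F)$ is elementary abelian, we have
$\lg(L:C_L(D))\le z(d-z)$. Squaring induces a quadratic map
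$C_L(D)/D\to C_Y(F)$ with no nontrivial zero. So
$\lg(C_L(D):D)\le2z$, by the Chevalley--Warning theorem. Thus
\[
\lg L+z\le z(d-z)+3z+d\le2^{d+1}.
\]
The last inequality is checked directly for $d\le2$. For $d\ge3$ it
follows from $d^2/4+4d\le2^{d+1}$.
\end{proof}

\section{From $p$-groups to finite groups}\label{sec:final}

We now assemble the preceding results.

\begin{proof}[Proof of Theorems~\ref{thm:large} and~\ref{thm:all}]
Let $E$ be a maximal elementary abelian $p$-subgroup of $G$ of rank $n$.
We may assume that $n\ge1$. Let $P$ be a Sylow $p$-subgroup containing
$E$. Then $E$ is maximal in $P$, and $P$ has the same $p$-rank and
sectional $p$-rank as $G$.

Suppose first that $p>9(n\log_2p)^4$ and that $\rk_p(P)>p^{n-1}$. Put
$r=p^{n-1}+1$ and $\lambda=\lfloor n\log_2p\rfloor$. Then $\lambda\ge2$,
$p>9\lambda^4$ and $r\le p^n/2\le2^\lambda$. By
Theorem~\ref{thm:normal}, $P$ has a normal subgroup of order $p^r$,
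exponent $p$ and class less than $p$. This contradicts
Lemma~\ref{lem:fixed}, and Theorem~\ref{thm:large} follows.

Next let $p$ be any odd prime. Theorem~\ref{thm:average} with $c=p-1$,
followed by Corollary~\ref{cor:laffey} with $m=p-1$, gives a normal
subgroup $B$ of exponent $p$ and class less than $p$ with
$\lg B\ge\frac{p-2}{p-1}\srk_p(P)$. Lemma~\ref{lem:fixed} now gives
Theorem~\ref{thm:all}(1).

Finally let $p=2$, and take $M$ as in Theorem~\ref{thm:char}. By
Lemma~\ref{lem:laffey}(c) there is a normal subgroup $K$ of class at most
$2$ with
\[
2d(K)\ge\lg(K:K^4\gamma_2(K))\ge\lg(M:M^4\gamma_2(M))\ge d(M).
\]
Hence $\srk_2(P)\le4d(K)\le2^{n+3}$, by Proposition~\ref{prop:two}.
\end{proof}

By Quillen's description of the components \cite{Q}, the two theorems
have the following cohomological form.

\begin{cor}
Let $p$ be odd, and suppose that the variety of $H^*(G,\overline{\F}_p)$
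has an irreducible component of dimension $n$. Then every component has
dimension at most $\frac{p-1}{p-2}\,p^{n-1}$. If $p>9(n\log_2p)^4$, then
every component has dimension at most $p^{n-1}$, and this bound is
attained.
\end{cor}

\end{document}
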